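\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Amp}{Amp}
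\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}

\title{On equivariant syzygies of Mori fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang He proved that the central models of a uniruled variety $Y$ are the cells of a contractible CW complex, on which $\Bir(Y)$ acts. We prove that the fixed set of every subgroup of $\Bir(Y)$ is empty or contractible, and we determine the subgroups that have a fixed point. The subgroup need not be finite or algebraic, and it need not preserve an ample class on any model. It follows that the complex is a classifying space for a family of subgroups, and that the weak Sarkisov program, with all its higher relations, holds equivariantly for arbitrary groups. A finite orbit always forces a fixed point. We show that a bounded orbit does not, in the Cremona groups of rank at least $3$.
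\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History of the problem}

Unless stated otherwise we work over an algebraically closed field $k$ of characteristic $0$, and $Y\to R$ is a projective morphism of quasi-projective varieties. We put $G=\Bir(Y/R)$.

A birational map between Mori fibre spaces is a product of Sarkisov links. This is due to Corti \cite{Cor} in dimension $3$ and to Hacon and McKernan \cite{HM} in general; see also Shokurov and Choi \cite{SC}. The relations among links were described by Kaloghiros \cite{Kal}, by Lamy and Zimmermann \cite{LZ} for surfaces over perfect fields, and by Blanc, Lamy and Zimmermann \cite{BLZ}.

Shokurov proposed that relations of all orders come from \emph{central models}. These are the contractions $X\to Z$ over $R$ such that $X$ is a terminal birational model of $Y$, $\dim Z<\dim X$, and $-K_X$ is ample over $Z$. The \emph{rank} of $X/Z$ is the rank of $\Cl(X/Z)=\Cl(X)/\Pic(Z)$. The central models of rank $1$, $2$ and $3$ correspond to Mori models, links and elementary relations. Shokurov's conjecture was proved by He in the following form.

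\begin{theorem*}[{\cite[Theorem 1.1]{He}}]
The central models $X/Z$ of $Y/R$ of rank $d+1$ are the $d$-cells $C(X/Z)$ of a regular CW complex $CW=CW(Y/R)$ with an action of $G$. This complex is empty or contractible.
\end{theorem*}

The study of a subgroup $H\le G$ requires links which commute with $H$. For finite $H$ such factorizations are a standard tool, cf.\ \cite{Isk,Pro}, and it is remarked in \cite[Section 2]{He} that the arguments there extend to finite groups and to non-closed fields. For connected algebraic groups, the factorization into equivariant links was proved by Floris \cite{Flo}. In these cases $H$ preserves an ample class on a common resolution of the given models, so that one can work in a space of invariant polarizations.

In general there is no such class. For example, let $f$ be an automorphism of positive entropy of a rational surface $S$, as in \cite{McM}. Then $f\times\mathrm{id}\in\Bir(\PP^3)$ preserves the Mori fibre space $S\times\PP^1\to S$. Its first dynamical degree is greater than $1$, so it preserves no ample class on any model.

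\subsection{Main results}

We identify $CW$ with its barycentric subdivision, on which $G$ acts simplicially. A central model $X/Z$ is \emph{$H$-invariant} if $H$ acts biregularly on $X$ and $Z$. Its \emph{$H$-rank} is then
$$
r_H(X/Z)=\dim\,(\Cl(X/Z)_\RR)^H.
$$

\begin{theorem}[Equivariant homotopical syzygies]\label{main}
Let $H$ be an arbitrary subgroup of $G$, and let $CW^H\subseteq CW$ be its fixed set.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Correspondence:} $CW^H$ is a regular CW complex. Its closed $d$-cells are the sets $C(X/Z)^H$, where $X/Z$ runs through the $H$-invariant central models of $H$-rank $d+1$. Inclusion of cells is the order of central models (Definition \ref{def:central}).
\item \textbf{Contractibility:} If $CW^H\neq\emptyset$, then $CW^H$ is contractible.
\end{enumerate}
\end{theorem}

He's theorem is the case $H=1$. The next result says when the fixed set is nonempty. An \emph{$H$-model} is a normal birational model of $Y$, projective over $R$, on which $H$ acts biregularly.

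\begin{theorem}[Existence of fixed points]\label{criterion}
For a subgroup $H\le G$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $CW^H\ne\emptyset$.
\item $H$ has a finite orbit on the set of Mori models of $Y/R$.
\item Some smooth $H$-model $W$ contains a free rational curve, contracted over $R$, whose numerical class has a finite $H$-orbit.
\item On some smooth $H$-model $W$ there is an $H$-invariant class $\alpha\in N_1(W/R)_\RR$ such that $K_W\cdot\alpha<0$, and $D\cdot\alpha\geq0$ for every effective divisor $D$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine the equivariant homotopy type of $CW$.

\begin{corollary}\label{classifying}
The complex $CW$ is the classifying space of the discrete group $G$ for the family of subgroups described in Theorem \ref{criterion}. It is $G$-homotopy equivalent to the full simplex whose vertices are the Mori models of $Y/R$.
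\end{corollary}

Call an $H$-invariant central model of $H$-rank $1$ an \emph{$H$-Mori fibre space}. For finite groups and for connected algebraic groups this is the usual notion. By Theorem \ref{main}(1), exactly two $H$-Mori fibre spaces lie under an invariant central model of $H$-rank $2$. We call the birational map between them an \emph{$H$-link}. Those under an invariant central model of $H$-rank $3$ form a cycle of $H$-links, which we call an \emph{elementary relation}.

\begin{corollary}[Weak Sarkisov program for arbitrary groups]\label{sarkisov}
For any group $H$, every $H$-equivariant birational map between $H$-Mori fibre spaces is a composition of $H$-links and $H$-isomorphisms. Every relation between $H$-links follows from the elementary relations and the trivial ones.
\end{corollary}

\begin{proof}
We may replace $H$ by its image in $G$. The $2$-skeleton of $CW^H$ is connected and simply connected.
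\end{proof}

\begin{corollary}[Equivariant homological syzygies]\label{homological}
Assume $CW^H\neq\emptyset$, and put $Q=N_G(H)/H$. Let $B_d^{(H)}$ be the free abelian group on the $H$-invariant central models of $H$-rank $d+1$, each with a chosen orientation. There is an exact sequence of $\ZZ[Q]$-modules
$$
\cdots\to B^{(H)}_2\to B^{(H)}_1\to B^{(H)}_0\to\ZZ\to0,
$$
and hence a spectral sequence $E^1_{i,j}=H_j(Q,B^{(H)}_i)\Rightarrow H_{i+j}(Q,\ZZ)$.
\end{corollary}

\begin{proof}
The group $Q$ acts on $CW^H$ and permutes the cells. Take the augmented cellular chain complex.
\end{proof}

Theorem \ref{main}, the equivalence of (a) and (b), and the three corollaries hold over every field of characteristic $0$; see Corollary \ref{fields}.

For an isometric action on a complete CAT(0) space, fixed sets are also empty or contractible, and a bounded orbit already gives a fixed point. It is therefore natural to ask whether ``finite'' can be weakened to ``bounded'' in (b). It cannot.

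\begin{proposition}\label{sharp}
For every $n\ge3$ there is a subgroup $\ZZ^2\le\Bir(\PP^n)$ which has no fixed point in $CW(\PP^n)$, but has an orbit of Mori models any two of which are joined by at most four Sarkisov links. In particular, $CW(\PP^n)$ has no $\Bir(\PP^n)$-invariant complete CAT(0) metric in which the edges have bounded length.
\end{proposition}

\subsection{Outline of the article and sketch of the proof}

Section \ref{sec:prelim} lists the results from birational geometry that we use. Those from topology are in the Appendix. We do not assume the theorem of \cite{He}.

Although $H$ may preserve no polarization, it preserves a relative polarization over the base $Z$ of any invariant central model. So we study the map $X/Z\mapsto Z$, from the poset of invariant central models to a poset $\cB_H$ of possible bases.

In Section \ref{sec:bases} we show that $\cB_H$ is empty or contractible. The main point is that any two bases have a common rational quotient over which $H$ still preserves a polarization. We obtain it by contracting rational curves whose classes have finite $H$-orbits.

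In Section \ref{sec:geography} we show that the invariant central models over a fixed base form a contractible poset. Here we use the geography of log models, following the ideas of \cite{SC,HM,BLZ,He}. In place of the homological argument of \cite{He}, we view the geography as a continuous map from a contractible space to the poset of central models.

Section \ref{sec:cells} describes the fixed part of each cell. Section \ref{sec:proofs} combines the preceding steps by Quillen's fibre lemma and proves the criterion for fixed points. Section \ref{sec:examples} contains examples, including Proposition \ref{sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and bases}

We use the terminology of \cite{KM} and \cite{BCHM}. The spaces $N^1(X/R)$ and $N_1(X/R)$ are the real vector spaces of Cartier divisors and of curves contracted over $R$, modulo numerical equivalence. Unless another base is named, curves are contracted over $R$, and $\equiv$, ample, nef, big and pseudo-effective are meant over $R$. Recall that effective integral $1$-cycles of bounded degree with respect to an ample class have only finitely many numerical classes.

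\begin{convention}\label{conv}
Put $L=k(Y)$ and $n=\dim Y$. We normalize $Y$ and take the Stein factorization of $Y\to R$. This does not change the central models, and allows us to assume that $Y\to R$ is a contraction. From now on, $H$ is any group of field automorphisms of $L$ which preserves the subfields $k$ and $k(R)$ and acts on $R$ by automorphisms of schemes.
\end{convention}

Subgroups of $G$ are of this kind, and we prove Theorems \ref{main} and \ref{criterion} for all such $H$. We allow $H$ to move $R$ because we will replace $R$ by the base of a central model. We allow $H$ to move $k$ only for the sake of Corollary \ref{fields}.

\begin{definition}
A \emph{base} is a normal variety $Z$, projective over $R$, whose function field is identified with a field $k(R)\subseteq k(Z)\subseteq L$ that is algebraically closed in $L$. A \emph{model} is a base with function field $L$. We say that $Z'$ \emph{dominates} $Z$ if $k(Z)\subseteq k(Z')$ and the induced map $Z'\dashrightarrow Z$ is a morphism. This morphism is then a contraction. Bases which dominate each other are identified.

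An \emph{$H$-base} (or \emph{$H$-model}) is a base (or model) $Z$ such that $H$ preserves $k(Z)$ and acts on $Z$ by automorphisms of schemes.
\end{definition}

If $k(T)\subseteq k(Z)$, we write $Z\vee T$ for the normalization of the graph of $Z\dashrightarrow T$. A base dominates $Z\vee T$ if and only if it dominates both $Z$ and $T$. If $Z$ and $T$ are $H$-bases, so is $Z\vee T$.

\begin{theorem}[{\cite[Theorem 1.2.1]{Tem}}]
Every variety $X$ has a resolution $X^{\mathrm{res}}\to X$ which is a sequence of blow-ups with centres over $\mathrm{Sing}\,X$ and is functorial for regular morphisms. In particular, it is functorial for isomorphisms of schemes.
\end{theorem}

We use this in two ways. First, if an $H$-model exists, then any finitely many $H$-bases are dominated by a smooth $H$-model. Second, if $X$ is a model and a smooth model $W$ dominates $X^{\mathrm{res}}$, then $W$ carries a divisor which is exceptional over $X$ and ample over $X$. Indeed, such a divisor exists for $X^{\mathrm{res}}\to X$ by construction, and for $W\to X^{\mathrm{res}}$ because $X^{\mathrm{res}}$ is smooth.

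\subsection{The minimal model program}

\begin{lemma}\label{negativity}
For $i=1,2$, let $q_i\colon U\to X_i$ be a morphism of models, with $U$ smooth. Let $M_i\in\Nef(X_i/R)$, and let $E_i\ge0$ be a $q_i$-exceptional $\RR$-divisor. If $q_1^*M_1+E_1\equiv q_2^*M_2+E_2$, then $E_1=E_2$.
\end{lemma}

\begin{proof}
The divisor $E_1-E_2$ is $q_1$-nef, and $q_{1*}(E_2-E_1)\geq0$. So $E_2\ge E_1$ by the negativity lemma \cite[Lemma 3.6.2]{BCHM}. The other inequality is symmetric.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.2, Corollaries 1.1.5 and 3.9.2, Lemma 3.6.6]{BCHM}}]\label{bchm}
Let $W$ be a smooth model and $\Pi$ the convex hull of finitely many ample $\QQ$-divisors on $W$. For each $A\in\Pi$ such that $K_W+A$ is pseudo-effective, $K_W+A$ has an ample model $Z_A$. It is a base, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item There is a model $W_A$ dominating $Z_A$ with the following property. If a smooth model $U$ dominates $W$ and $W_A$, with morphisms $p\colon U\to W$ and $g\colon U\to Z_A$, then
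$$
p^*(K_W+A)\equiv g^*N+E,
$$
where $N$ is ample on $Z_A$ and $E\ge0$ is exceptional over $W_A$.
\item $Z_A$ is a model if and only if $K_W+A$ is big. In this case $\varphi\colon W\dashrightarrow Z_A$ extracts no divisor, $\varphi_*(K_W+A)$ is $\RR$-Cartier and ample, and $p^*(K_W+A)\geq g^*\varphi_*(K_W+A)$.
\item Only finitely many bases $Z_A$ occur for $A\in\Pi$.
\end{enumerate}
\end{theorem}

\subsection{Rational curves}

We use the basic properties of free and very free rational curves from \cite[II.3 and IV.3]{Kol}. A smooth projective variety which is rationally chain connected is rationally connected, and a numerically trivial line bundle on it is trivial. A Fano variety with terminal singularities is rationally connected \cite{Zha,HM07}.

\begin{theorem}[{\cite{Cam}, \cite[IV.4.16 and IV.3.13.3]{Kol}; see also \cite{ACO}}]\label{quotient}
Let $\overline W$ be a smooth projective variety. Let $\mathcal V\subseteq\mathrm{Chow}(\overline W)$ be the closure of finitely many irreducible components of the space of rational curves on $\overline W$. Call two points equivalent if they are equal or are joined by a chain of cycles from $\mathcal V$. Then there are a dense open set $W^0\subseteq\overline W$ and a proper surjective morphism $\rho\colon W^0\to T^0$ whose fibres are equivalence classes. Every curve in a fibre of $\rho$ is numerically a rational linear combination of components of cycles from $\mathcal V$ lying in that fibre.
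\end{theorem}

\begin{theorem}[{\cite{MM}, \cite[II.5.8]{Kol}}]\label{bend}
Let $F$ be a smooth projective variety, $A$ a nef $\RR$-divisor on $F$, and $C\subseteq F$ an irreducible curve with $K_F\cdot C<0$. Through every point of $C$ there is a rational curve of $A$-degree at most $2\dim F\cdot(A\cdot C)/(-K_F\cdot C)$.
\end{theorem}

\section{Central models and their bases}\label{sec:bases}

\subsection{Basic definitions}

\begin{definition}[{cf.\ \cite[Section 3]{He}}]\label{def:central}
A \emph{central model} $x=X/Z$ consists of a terminal model $X$ and a base $Z$ dominated by $X$, such that $\dim Z<n$ and $-K_X$ is ample over $Z$. We write $X'/Z'\preceq X/Z$ if $X\dashrightarrow X'$ extracts no divisor and $Z'$ dominates $Z$.
\end{definition}

This is a partial order, because a small birational map over $Z$ between two models with relatively ample anticanonical divisors is an isomorphism. Let $\cP=\cP(Y/R)$ be the poset of central models, and $|\cP|$ the realization of its order complex. The complex $CW$ of \cite{He} is regular with face poset $\cP$, and its $G$-action is defined by taking cones over the boundaries of the cells. So it is equivariantly homeomorphic to $|\cP|$, and we take
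$$
CW=|\cP|,\qquad C(x)=|\cP_{\preceq x}|
$$
as the definition. An automorphism of a poset which preserves a finite chain fixes each of its elements. Hence $CW^H=|\cP^H|$.

\begin{definition}[Admissible bases]\label{def:admissible}
An $H$-base $Z$ is \emph{admissible} if it is dominated by a smooth $H$-model $W$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item a general fibre of $W\to Z$ is rationally connected and of positive dimension;
\item $H$ acts on $N^1(W/Z)$ through a finite group.
\end{enumerate}
Let $\cB_H$ be the set of admissible bases, ordered by $Z'\preceq Z$ if $Z'$ dominates $Z$.
\end{definition}

\begin{lemma}\label{admissible}
\begin{enumerate}[label=(\arabic*)]
\item Conditions (A1) and (A2) do not depend on the smooth $H$-model $W$ dominating $Z$.
\item If $Z\in\cB_H$ and $Z'\to Z$ is a birational morphism of $H$-bases, then $Z'\in\cB_H$.
\item If $X/Z\in\cP^H$, then $Z\in\cB_H$.
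\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition (A1) depends only on the field $k(Z)$. Let $W'\to W$ be a morphism of smooth $H$-models. Then $N^1(W'/Z)$ is the equivariant direct sum of $N^1(W/Z)$ and the span of the exceptional prime divisors. These divisors form a finite $H$-stable set. Any two smooth $H$-models are dominated by a third, so (1) follows.

(2) If $W$ dominates $Z'$, then $N^1(W/Z')$ is a quotient of $N^1(W/Z)$.

(3) A general fibre of $X\to Z$ is a terminal Fano variety, which gives (A1). Let $\pi\colon W=X^{\mathrm{res}}\to X$, and let $\Theta$ be a $\pi$-exceptional $\pi$-ample divisor. Its $H$-orbit is finite, so after averaging it is invariant. For small $\epsilon>0$ the class $-\pi^*K_X+\epsilon\Theta$ is invariant and ample over $Z$. Therefore every class of a curve in $N_1(W/Z)$ has a finite orbit. Finitely many such classes span $N_1(W/Z)$, which gives (A2).
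\end{proof}

\subsection{Equivariant rational quotients}

The next proposition is the main step for groups without an invariant polarization. The passage from a rational quotient to a regular action, in Step 2, is a standard use of spaces of cycles, cf.\ \cite{NZ}.

\begin{proposition}\label{rcq}
Let $W$ be a smooth $H$-model. Let $\beta_1,\dots,\beta_m\in N_1(W/R)$, $m\geq1$, be classes of free rational curves, each with a finite $H$-orbit. Then there are $T\in\cB_H$ and a dense open set $W^0\subseteq W$, on which $W\dashrightarrow T$ is defined, such that every rational curve of class $\beta_i$ meeting $W^0$ lies in $W^0$ and is contracted to a point of $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: the quotient.} Let $S$ be the set of classes $\beta$ of nonzero effective integral $1$-cycles such that, for some $i$ and some $h\in H$, the difference $h\beta_i-\beta$ is the class of an effective integral $1$-cycle, possibly zero. The set $S$ is $H$-stable. It is finite because its elements have bounded degree. If an effective integral cycle has its class in $S$, so does each of its components.

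Extend $W\to R$ to a morphism $\overline W\to\overline R$ of projective varieties with $\overline W$ smooth. Then $W$ is the preimage of $R$, and every divisor on $W$ extends to $\overline W$. The rational curves in $W$ with class in $S$ have bounded degree. So they belong to finitely many components of the space of rational curves on $\overline W$. Let $\mathcal V$ be the closure of the components which contain such a curve.

A cycle from $\mathcal V$ is connected and contracted over $\overline R$. Hence either it is disjoint from $W$, or it lies in $W$ and its components are rational curves with classes in $S$. Thus on $W$ the equivalence relation of Theorem \ref{quotient} is generated by the rational curves with class in $S$. In particular, it is $H$-invariant.

Let $\rho\colon W^0\to T^0$ be the quotient. After shrinking $T^0$, we may assume that $W^0\subseteq W$, that $T^0$ and $\rho$ are smooth, and that $\rho$ is a morphism over $R$. The fibres of $\rho$ are rationally connected. They have positive dimension, since the deformations of a free curve sweep out a dense set. A rational curve of class $\beta_i$ which meets $W^0$ lies in a fibre. The class of every curve in a fibre lies in the linear span of $S$.

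\emph{Step 2: a regular action on the quotient.} The family $\rho$ defines an injective morphism $T^0\to\mathrm{Hilb}(W/R)$. The closure $T_1$ of its image is projective over $R$ and birational to $T^0$. The group $H$ acts on the scheme $\mathrm{Hilb}(W/R)$. Each $h\in H$ maps a general fibre of $\rho$ onto a fibre of $\rho$, because the fibres are equivalence classes. Hence $T_1$ is $H$-stable and $W\dashrightarrow T_1$ is equivariant.

Let $T$ be the functorial resolution of the normalization of $T_1$. It is a smooth $H$-base. Shrink $T^0$ so that it is an open subset of $T$. Take a smooth $H$-model $W'$ with morphisms $\nu\colon W'\to W$ and $g\colon W'\to T$. The set $\nu^{-1}(W^0)$ is dense in $g^{-1}(T^0)$ and proper over $T^0$, so the two sets are equal. Condition (A1) holds by Step 1.

\emph{Step 3: condition (A2).} Let $V\subseteq N^1(W'/T)$ be the span of the prime divisors which do not dominate $T$. Let $T'\subseteq T$ be the largest open set over which $g$ is smooth, and let $\mathcal E$ be the set of prime divisors in $g^{-1}(T\setminus T')$. This set is finite and $H$-stable. The fibres over $T'$ are irreducible and $T$ is smooth. So any other prime divisor which does not dominate $T$ differs from the pull-back of a Cartier divisor on $T$ by a combination of elements of $\mathcal E$. Hence $\mathcal E$ spans $V$.

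Let $H_0\le H$ be the subgroup of finite index which fixes each element of $S$, each element of $\mathcal E$, and each $\nu$-exceptional prime divisor. It acts trivially on $V$. Take $h\in H_0$ and a divisor $D$ on $W$. The divisor $hD-D$ has degree $0$ on $S$. So it is numerically trivial, and hence linearly trivial, on each fibre of $\rho$. Its restriction to $W^0$ is therefore linearly equivalent to a pull-back from $T^0$. It follows that $\nu^*(hD-D)\in V$. The divisors $\nu^*D$ and the $\nu$-exceptional divisors span $N^1(W'/T)$, so $H_0$ acts trivially on $N^1(W'/T)/V$.

Now let $A\in N^1(W'/T)$ be ample over $T$, let $h\in H_0$, and put $v=hA-A\in V$. Then $h^jA=A+jv$ is ample over $T$ for every $j\in\ZZ$. Both $v$ and $-v$ are thus nef over $T$, and so $v=0$. Hence $H_0$ acts trivially on $N^1(W'/T)$.
\end{proof}

\subsection{Topology of the poset of bases}

\begin{proposition}\label{bases}
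If $\cB_H\neq\emptyset$, then there is $T\in\cB_H$ such that $k(T)\subseteq k(Z)$ for all $Z\in\cB_H$, and $|\cB_H|$ is contractible.
\end{proposition}

\begin{proof}
Let $Z_1,Z_2\in\cB_H$, and let $W$ be a smooth $H$-model dominating both. Let $\beta_i$ be the class of a very free rational curve in a general fibre of $W\to Z_i$. This curve is free on $W$, and its deformations join two general points of a general fibre. The class $\beta_i$ lies in $N_1(W/Z_i)\subseteq N_1(W/R)$, so its orbit is finite by (A2). Proposition \ref{rcq} gives $T'\in\cB_H$ such that $W\dashrightarrow T'$ contracts the general fibres of $W\to Z_i$ for $i=1,2$. That is,
$$
k(T')\subseteq k(Z_1)\cap k(Z_2).
$$

Choose $T\in\cB_H$ of minimal dimension, and apply this to $Z_1=T$ and an arbitrary $Z_2=Z$. Then $k(T)$ is algebraic over $k(T')$, and $k(T')$ is algebraically closed in $L$. So $k(T)=k(T')\subseteq k(Z)$.

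By Lemma \ref{admissible}(2), $Z\mapsto Z\vee T$ maps $\cB_H$ to itself. It preserves the order, and $Z\succeq Z\vee T\preceq T$. By Lemma \ref{comparable}, the identity of $|\cB_H|$ is homotopic to a constant map.
\end{proof}

\section{Geography of log models}\label{sec:geography}

In this section $W$ is a smooth model such that $K_W$ is not pseudo-effective.

\subsection{Basic definitions}

\begin{construction}[The cone of a central model]\label{cones}
Let $x=X/Z$ be a central model and $U$ a smooth model dominating $X$. Let $g\colon U\to Z$ be the induced morphism, and let $E_1,\dots,E_m$ be the prime divisors of $U$ which are exceptional over $X$. In $N^1(U/R)$ we put
$$
\fK_U(x)=g^*\Nef(Z/R)+\sum\RR_{\geq0}E_i,\qquad
\fK^\circ_U(x)=g^*\Amp(Z/R)+\sum\RR_{>0}E_i.
$$
If $Z=R$, then $\Amp(Z/R)=\{0\}$. The map $N^1(Z/R)\oplus\bigoplus\RR E_i\to N^1(U/R)$ is injective by the negativity lemma. So $\fK_U(x)$ is a closed convex cone which contains no line, and $\fK^\circ_U(x)$ is its relative interior.
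\end{construction}

\begin{lemma}\label{compare}
Let $x=X/Z$ and $y=X'/Z'$ be central models, and let $U$ dominate $X$ and $X'$. If $y\preceq x$, then $\fK_U(x)\subseteq\fK_U(y)$. Conversely, if $\fK_U^\circ(x)$ meets $\fK_U(y)$, then $y\preceq x$.
\end{lemma}

\begin{proof}
The first statement follows from the definitions. For the second, write a common class as $g^*N+E\equiv g'^*N'+E'$. Here $N$ is ample, $N'$ is nef, and the support of $E$ contains every divisor of $U$ exceptional over $X$. Lemma \ref{negativity} gives $E=E'$. So all these divisors are exceptional over $X'$, which means that $X\dashrightarrow X'$ extracts no divisor. Moreover $g^*N\equiv g'^*N'$, so $g$ contracts every curve contracted by $g'$. By the rigidity lemma, $Z'$ dominates $Z$.
\end{proof}

\begin{definition}[Separatrix and faces]
Following \cite{SC}, we call
$$
\Sigma(W)=\{A\in\Amp(W/R)\mid K_W+A\text{ is pseudo-effective but not big}\}
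$$
the \emph{separatrix} of $W$. For a central model $x=X/Z$, choose a smooth model $p\colon U\to W$ dominating $X$, and put
$$
F_x=\{A\in\Amp(W/R)\mid K_U+p^*A\in\fK_U(x)\}.
$$
Define $F^\circ_x$ in the same way, using $\fK^\circ_U(x)$.
\end{definition}

These sets do not depend on $U$. To see this, pull back and push forward along a morphism $U'\to U$ of smooth models, and note that $K_{U'/U}$ is effective, with support the union of all the exceptional divisors. Both $F_x$ and $F_x^\circ$ are convex, and $F_x$ is closed in $\Amp(W/R)$.

A general complete intersection curve in a general fibre of $X\to Z$ avoids the image of the exceptional locus of $U\to X$. The lifts $C\subseteq U$ of these curves sweep out a dense set, and
\begin{equation}\label{covering}
(K_U+p^*A)\cdot C=0\qquad\text{for all }A\in F_x.
\end{equation}
So for $A\in F_x$ the class $K_U+p^*A$ is pseudo-effective but not big. The same then holds for $K_W+A$. Thus $F_x\subseteq\Sigma(W)$.

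For $A\in\Amp(W/R)$, let $\tau(A)>0$ be the least $t$ such that $K_W+tA$ is pseudo-effective. Then $\Sigma(W)=\{\tau=1\}$. The function $1/\tau$ is concave on the open cone $\Amp(W/R)$, hence continuous. So we have a retraction
\begin{equation}\label{retraction}
\Amp(W/R)\longrightarrow\Sigma(W),\qquad A\longmapsto\tau(A)A.
\end{equation}

\subsection{Correspondence on the separatrix}

We give $\cP$ the topology in which the open sets are the subsets closed under passing to smaller elements.

\begin{proposition}\label{correspondence}
For every $A\in\Sigma(W)$ there is a unique central model $c(A)$ such that $A\in F^\circ_{c(A)}$. The map $c\colon\Sigma(W)\to\cP$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $F_x=\{A\in\Sigma(W)\mid c(A)\succeq x\}$ for every $x\in\cP$.
\item It takes finitely many values on each compact set.
\item It is continuous.
\item If $W$ is an $H$-model, it is $H$-equivariant.
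\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subseteq\Sigma(W)$ be compact. Choose $\Pi$ as in Theorem \ref{bchm} such that each class in $B$ has a representative $A$ with $A,2A\in\Pi$. Fix such an $A$. For $0<\epsilon\le1$ the divisor $K_W+(1+\epsilon)A$ is big. By Theorem \ref{bchm}(3), a single model $X$ is its ample model for a strictly decreasing sequence $\epsilon_j\to0$. Put $Z=Z_A$, so that $\dim Z<n$. We show that $X/Z$ is a central model and that $A\in F^\circ_{X/Z}$.

Let $A_X$ be the push-forward of $A$ to $X$. The divisors $K_X+(1+\epsilon_j)A_X$ are $\RR$-Cartier and ample. So $K_X$ is $\QQ$-Cartier, $A_X$ is $\RR$-Cartier, and $K_X+A_X$ is nef. Take a smooth model $U$ dominating $W$, $X$ and $W_A$, with morphisms $p\colon U\to W$, $q\colon U\to X$ and $g\colon U\to Z$. Consider the $q$-exceptional divisors
$$
E_0=p^*(K_W+A)-q^*(K_X+A_X),\qquad J=q^*A_X-p^*A.
$$
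Since $-J$ is $q$-nef, we have $J\ge0$. Theorem \ref{bchm}(2) gives $E_0\geq\epsilon_jJ$.

Let $D\subseteq U$ be a prime divisor which is $q$-exceptional but not $p$-exceptional. Through a general point of $D$ there is a curve $C$ contracted by $q$ and not by $p$. Then $J\cdot C=-p^*A\cdot C<0$. So $D$ is a component of $J$, and hence of $E_0$. On the other hand, every $p$-exceptional divisor is $q$-exceptional and is a component of $K_{U/W}$. Therefore
$$
K_U+p^*A=q^*(K_X+A_X)+E,\qquad E=E_0+K_{U/W}\ge0,
$$
where the components of $E$ are exactly the $q$-exceptional divisors. In particular $K_U=q^*K_X+E+J$, so $X$ is terminal.

Lemma \ref{negativity} and Theorem \ref{bchm}(1) give $q^*(K_X+A_X)\equiv g^*N$ with $N$ ample on $Z$. So $g$ contracts every curve contracted by $q$, and $X$ dominates $Z$. Now $K_X+A_X$ is numerically trivial over $Z$, and $K_X+(1+\epsilon_j)A_X$ is ample. Hence $-K_X$ is ample over $Z$. This proves existence. It also proves (2), since only finitely many $X$ and $Z$ occur.

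Uniqueness and (1) follow from Lemma \ref{compare}, and (4) follows from uniqueness. For (3), let $x\in\cP$. By (1),
$$
\{A\in B\mid c(A)\not\preceq x\}=B\cap\bigcup_{y\in c(B),\ y\not\preceq x}F_y .
$$
This set is closed by (2). Since $\Sigma(W)$ is locally compact, $c^{-1}(\cP_{\preceq x})$ is open.
\end{proof}

\begin{lemma}\label{realize}
Let $x=X/Z$ be a central model. If $W$ dominates $X^{\mathrm{res}}$, then $F^\circ_x\neq\emptyset$.
\end{lemma}

\begin{proof}
Write $\pi\colon W\to X$ and $f\colon X\to Z$. Let $\Theta$ be $\pi$-exceptional and $\pi$-ample. Choose an ample divisor $N$ on $Z$ such that $-K_X+f^*N$ is ample. For small $\epsilon>0$ the divisor $A=\pi^*(-K_X+f^*N)+\epsilon\Theta$ is ample, and
$$
K_W+A=\pi^*f^*N+(K_W-\pi^*K_X+\epsilon\Theta)
$$
lies in $\fK_W^\circ(x)$ because $X$ is terminal.
\end{proof}

\subsection{Groups with an invariant polarization}

\begin{theorem}\label{polarized}
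Let $W$ be a smooth $H$-model such that $K_W$ is not pseudo-effective and $H$ acts on $N^1(W/R)$ through a finite group. Then $|\cP^H|$ is nonempty and contractible.
\end{theorem}

\begin{proof}
The convex set $\Amp(W/R)^H$ is nonempty by averaging, and \eqref{retraction} retracts it onto $\Sigma(W)^H$. So $\Sigma(W)^H$ is nonempty and contractible. Since $c$ maps it to $\cP^H$, this poset is nonempty.

By Whitehead's theorem, it suffices to show that $|\mathcal Q|\hookrightarrow|\cP^H|$ is null-homotopic for every finite subposet $\mathcal Q\subseteq\cP^H$. The hypotheses pass to smooth $H$-models dominating $W$, as in Lemma \ref{admissible}(1). So we may assume that $W$ dominates $X^{\mathrm{res}}$ for all $X/Z\in\mathcal Q$. For $x\in\mathcal Q$, the set $F^\circ_x$ is then nonempty by Lemma \ref{realize}. It is convex and $H$-stable, so it contains an invariant class $A_x$.

If $x_0\prec\dots\prec x_d$ is a chain in $\mathcal Q$, then all the classes $A_{x_i}$ lie in the convex set $F_{x_0}\subseteq\Sigma(W)$. So $x\mapsto A_x$ extends linearly to a continuous map
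$$
s\colon|\mathcal Q|\longrightarrow\Sigma(W)^H.
$$
Let $\mu\colon|\cP^H|\to\cP^H$ be the weak homotopy equivalence of Theorem \ref{mccord}. On the open simplex of the above chain, $\mu$ takes the value $x_0$, while $c\circ s\succeq x_0$. By Lemma \ref{comparable}, the restriction of $\mu$ to $|\mathcal Q|$ is homotopic to $c\circ s$. The latter map factors through the contractible space $\Sigma(W)^H$, so it is null-homotopic. Since $\mu$ is a weak homotopy equivalence, the inclusion $|\mathcal Q|\hookrightarrow|\cP^H|$ is null-homotopic too.
\end{proof}

\section{Equivariant elementary cells}\label{sec:cells}

For $H=1$, the following proposition is the construction of elementary cells in \cite[Section 5]{He}.

\begin{proposition}\label{cells}
Let $x=X/Z\in\cP^H$ and $r=r_H(x)$. Then $\cP_{\preceq x}$ is finite, $r\geq 1$, and $|\cP^H_{\prec x}|$ is homeomorphic to the sphere $S^{r-2}$, where $S^{-1}=\emptyset$.
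\end{proposition}

\begin{proof}
Replacing $R$ by $Z$ does not change $\cP_{\preceq x}$, so we assume $R=Z$. Let $W=X^{\mathrm{res}}$, and choose $A_0\in F_x^\circ$. Let $V$ be the quotient of $N^1(W/Z)$ by the span of the divisors exceptional over $X$. Every smooth model dominating $W$ gives the same space $V$. By Lemma \ref{admissible}(3), $H$ acts on $V$ through a finite group.

If $\widetilde X\to X$ is a small $\QQ$-factorialization, then $V=N^1(\widetilde X/Z)$. Since $-K_{\widetilde X}$ is nef and big over $Z$, the base point free theorem identifies this space with $\Cl(X/Z)_\RR$. Hence $\dim V^H=r$. The image of $K_W+A_0$ in $V$ is zero. So the image $a\in V$ of $A_0$ is the class of $-K_X$, and it is $H$-invariant.

For $y=X'/Z'\preceq x$, choose a smooth model $p\colon U\to W$ dominating $X'$. Let $\sigma_y$ and $\sigma^\circ_y$ be the images of $\fK_U(y)$ and $\fK^\circ_U(y)$ in $V$. They do not depend on $U$. The kernel of $N^1(U/Z)\to V$ is spanned by some of the generators $E_i$ of $\fK_U(y)$. By Construction \ref{cones}, $\sigma_y$ is therefore a closed convex cone which contains no line, and $\sigma^\circ_y$ is its relative interior. We have $\sigma_x=\sigma_x^\circ=\{0\}$.

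\emph{Step 1: comparison with the separatrix.} We claim the following.
\begin{enumerate}[label=(\roman*)]
\item If $D\in N^1(W/Z)$ has its image in $\sigma_y$ (resp.\ $\sigma_y^\circ$), then $A_0+\epsilon D$ lies in $F_y$ (resp.\ $F^\circ_y$) for all small $\epsilon>0$.
\item If $A\in F_y^\circ$ and $y\preceq x$, then the image of $A-A_0$ lies in $\sigma_y^\circ$.
\end{enumerate}
For (i), write $p^*D\equiv\kappa+E'$, with $\kappa\in\fK_U(y)$ (resp.\ $\kappa\in\fK_U^\circ(y)$) and $E'$ exceptional over $X$. We have $K_U+p^*A_0\equiv E$, where $E\ge0$ and the components of $E$ are exactly the divisors exceptional over $X$. Then
$$
K_U+p^*(A_0+\epsilon D)\equiv\epsilon\kappa+(E+\epsilon E').
$$
For small $\epsilon$, the last term is effective and exceptional over $X'$, and $A_0+\epsilon D$ is ample. This proves (i). Statement (ii) holds because $A-A_0$ and $K_W+A$ have the same image in $V$.

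By (i), every $y\preceq x$ is a value of $c$ on any neighbourhood of $A_0$ in $\Sigma(W)$. So $\cP_{\preceq x}$ is finite, by Proposition \ref{correspondence}(2). By (i) and the uniqueness of $c(A)$, the cones $\sigma_y^\circ$ are pairwise disjoint. By continuity, $c(A)\preceq x$ for all $A\in\Sigma(W)$ near $A_0$. So (i), (ii) and Proposition \ref{correspondence}(1) show that each point of $\sigma_y$ lies in some $\sigma^\circ_{y'}$ with $y\preceq y'\preceq x$. Together with Lemma \ref{compare}, this gives
\begin{equation}\label{strata}
\sigma_y=\bigsqcup_{y\preceq y'\preceq x}\sigma^\circ_{y'}.
\end{equation}

\emph{Step 2: the union of the cones.} Put $\cS=\bigcup_{y\preceq x}\sigma_y$. We claim that for each $v\in V$ there is exactly one $t\in\RR$ such that $v+ta\in\cS$.

Lift $v$ to $D\in N^1(W/Z)$, and put $\tau_\epsilon=\tau(A_0+\epsilon D)$. The class $\tau_\epsilon(A_0+\epsilon D)\in\Sigma(W)$ tends to $A_0$ as $\epsilon\to0$. By (ii), $(\tau_\epsilon-1)a+\tau_\epsilon\epsilon v\in\cS$ for small $\epsilon>0$. Dividing by $\tau_\epsilon\epsilon$ gives existence. For uniqueness, suppose that $v$ and $v+ta$ both lie in $\cS$, with $t>0$. By (i), both $A_0+\epsilon D$ and $A_0+\epsilon D+\epsilon tA_0$ lie in $\Sigma(W)$ for small $\epsilon>0$. This is impossible, since the sum of a pseudo-effective class and an ample class is big.

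It follows that $a\neq0$, so $r\geq1$, and that the projection $\cS\to V/\RR a$ is an equivariant bijection. It restricts to a continuous and positively homogeneous bijection
$$
\cS\cap V^H\longrightarrow(V/\RR a)^H\cong\RR^{r-1}.
$$
The space $\Lambda$ of rays in the closed cone $\cS\cap V^H$ is compact. So it is homeomorphic to $S^{r-2}$.

\emph{Step 3: the cell structure.} The group $H$ permutes the disjoint convex sets $\sigma_y^\circ$, and acts on $V$ through a finite group. So $\sigma^\circ_y$ meets $V^H$ if and only if $y$ is $H$-invariant. For $y\in\cP^H_{\prec x}$, the cone $\sigma_y\cap V^H$ is nonzero, closed and convex, contains no line, and has relative interior $\sigma^\circ_y\cap V^H$. Its rays therefore form a closed ball. By \eqref{strata}, these balls are the closed cells of a regular CW structure on $\Lambda$, whose face poset is opposite to $\cP^H_{\prec x}$. By Lemma \ref{posets}(1), $|\cP^H_{\prec x}|\cong\Lambda\cong S^{r-2}$.
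\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proposition}\label{equivalence}
The map $b\colon\cP^H\to\cB_H$, $X/Z\mapsto Z$, induces a homotopy equivalence $CW^H\to|\cB_H|$. In particular, $CW^H\ne\emptyset$ if and only if $\cB_H\neq\emptyset$.
\end{proposition}

\begin{proof}
The map $b$ is well defined by Lemma \ref{admissible}(3), and it preserves the order. Let $Z\in\cB_H$, and let $W$ be a smooth $H$-model dominating $Z$. Then
$$
\{x\in\cP^H\mid b(x)\preceq Z\}=\cP(W/Z)^H.
$$
The group $H$ and the morphism $W\to Z$ satisfy Convention \ref{conv}. By (A1), $K_W$ is not pseudo-effective over $Z$. By (A2), Theorem \ref{polarized} applies over $Z$, so this poset is nonempty and contractible. We conclude by Theorem \ref{quillen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $CW^H=|\cP^H|$ and $C(x)^H=|\cP^H_{\preceq x}|$. So (1) follows from Proposition \ref{cells} and Lemma \ref{posets}(2). Statement (2) follows from Propositions \ref{equivalence} and \ref{bases}.
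\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(a)$\Rightarrow$(b). Let $x\in\cP^H$. The poset $\cP_{\preceq x}$ is finite and $H$-stable. Its minimal elements have rank $1$, by Proposition \ref{cells} for the trivial group.

(b)$\Rightarrow$(c). Let $X_1/Z_1,\dots,X_m/Z_m$ be a finite orbit. The normalization of the closure of the diagonal image of $\operatorname{Spec}L$ in $X_1\times_R\dots\times_RX_m$ is an $H$-model. Let $W$ be its functorial resolution. The stabilizer $H_1$ of $X_1/Z_1$ has finite index in $H$, and $Z_1\in\cB_{H_1}$ by Lemma \ref{admissible}. So a general fibre of $W\to Z_1$ contains a free rational curve, and the class of this curve has a finite orbit under $H_1$, hence under $H$.

(c)$\Rightarrow$(a). This follows from Propositions \ref{rcq} and \ref{equivalence}.

(c)$\Rightarrow$(d). A free rational curve has $K_W$-degree at most $-2$, and nonnegative degree on every effective divisor. Let $\alpha$ be the sum of the classes in the finite orbit.

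(d)$\Rightarrow$(c). The convexity argument below is in the spirit of the cone theorem for movable curves \cite{Ara,Leh}. Scale $\alpha$ so that $K_W\cdot\alpha=-1$. The class $\alpha$ is nonnegative on pseudo-effective classes, so $K_W$ is not pseudo-effective. Let $\Phi\subseteq N_1(W/R)$ be the set of classes of free rational curves. We first show that
\begin{equation}\label{small}
\text{for every }A\in\Amp(W/R)\text{ there is }\beta\in\Phi\text{ with }A\cdot\beta\le2n\,A\cdot\alpha.
\end{equation}
Put $\tau=\tau(A)$. From $(K_W+\tau A)\cdot\alpha\geq0$ we get $1/\tau\le A\cdot\alpha$. Apply \eqref{covering} to $\tau A$ and $x=c(\tau A)$. Since $K_{U/W}\geq0$, we obtain curves $C\subseteq W$, sweeping out a dense set, such that $(K_W+\tau A)\cdot C\le0$. Apply Theorem \ref{bend} in the general fibres of $W\to R$. It shows that the rational curves of $A$-degree at most $2n/\tau$ sweep out a dense set. They form finitely many families, so one of these families is dominant, and its general member is free. This proves \eqref{small}.

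Next, $2n\alpha$ lies in the closure of the convex set $\conv(\Phi)+\NE(W/R)$. Otherwise there is $D\in N^1(W/R)$ whose infimum on this set is greater than $2n\,D\cdot\alpha$. Such a $D$ is nef. Adding a small ample class to $D$ gives an ample class which contradicts \eqref{small}.

Put $\ell=\dim N_1(W/R)+1$. By Carath\'eodory's theorem, each point of $\conv(\Phi)$ is a convex combination of at most $\ell$ elements of $\Phi$, and one of the coefficients is at least $1/\ell$. Since $\Phi\subseteq\NE(W/R)$, we can write
$$
2n\alpha=\lim_{j\to\infty}(\beta_j/\ell+\gamma_j),\qquad\beta_j\in\Phi,\quad\gamma_j\in\NE(W/R).
$$
The classes $\beta_j$ have bounded degree, so along a subsequence they are equal to a single class $\beta$. Then $2n\ell\alpha-\beta\in\NE(W/R)$. Since $\alpha$ is invariant, $2n\ell\alpha-h\beta\in\NE(W/R)$ for all $h\in H$. So the classes $h\beta$ have bounded degree, and there are finitely many of them.
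\end{proof}

\begin{proof}[Proof of Corollary \ref{classifying}]
The first statement follows from Theorems \ref{main}, \ref{criterion} and \ref{luck}. The barycentric subdivision of the full simplex is the realization of the poset of nonempty finite sets of Mori models. The $H$-stable sets are closed under finite unions. So the fixed set of $H$ is contractible if (b) holds, and empty otherwise. Hence the simplex is a classifying space for the same family.
\end{proof}

\begin{corollary}\label{fields}
Let $k_0$ be any field of characteristic $0$, and let $Y_0\to R_0$ be a surjective projective morphism of geometrically integral quasi-projective $k_0$-varieties. Then Theorem \ref{main}, the equivalence of (a) and (b) in Theorem \ref{criterion}, and Corollaries \ref{classifying}--\ref{homological} hold for the central models over $k_0$ and all subgroups $H_0\le\Bir(Y_0/R_0)$.
\end{corollary}

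\begin{proof}
Let $Y/R$ be the base change to an algebraic closure $k$, and let $\Gamma=\mathrm{Gal}(k/k_0)$. The conditions defining central models and their order can be checked over $k$. Galois descent for quasi-projective varieties gives $\cP(Y_0/R_0)=\cP(Y/R)^\Gamma$. If $X_0/Z_0$ corresponds to $X/Z$, then $\Cl(X_0/Z_0)_\RR=(\Cl(X/Z)_\RR)^\Gamma$, by taking norms. The group $H=H_0\times\Gamma$ satisfies Convention \ref{conv}, and Theorem \ref{main} for $H$ is Theorem \ref{main} for $H_0$.

The proof of (a)$\Rightarrow$(b) is unchanged. Conversely, a finite $H_0$-orbit of Mori models over $k_0$ is a finite $H$-orbit in $\cP(Y/R)$. The Mori models under its members form a nonempty finite $H$-stable set, so $H$ has a fixed point. The corollaries follow as before.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The fixed set of a torus}

\begin{example}
Let $\mathbb T\le\Bir(\PP^n)$ be the diagonal torus. It is normalized by the group $\GL_n(\ZZ)$ of monomial maps. The cells of $CW^{\mathbb T}$ are the toric central models. For $\Gamma\le\GL_n(\ZZ)$ we have $(CW^{\mathbb T})^\Gamma=CW^{\mathbb T\rtimes\Gamma}$. If $\Gamma$ is finite, then the Mori model $\PP^n$ has a finite orbit under $\mathbb T\rtimes\Gamma$, so this set is contractible. If $\Gamma$ is infinite, then it preserves no complete fan, so this set is empty. Thus the toric central models form a classifying space for proper actions of $\GL_n(\ZZ)$.
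\end{example}

\subsection{A bounded orbit without a fixed point}

We use the criterion of \cite{Rei}: a $\QQ$-Gorenstein toric variety is terminal if and only if, for each cone of its fan, the convex hull of $0$ and the primitive generators contains no other lattice point. Our polytopes lie between two consecutive lattice planes, like the empty tetrahedra of White \cite{Whi}.

\begin{proof}[Proof of Proposition \ref{sharp}]
It suffices to give the construction for $n=3$. For larger $n$ one multiplies all total spaces and all bases by $\PP^{n-3}$, and the same argument applies. Let $H\cong\ZZ^2$ be the group of maps
$$
h_{(a,b)}\colon(t,y,z)\longmapsto(t,\,t^ay,\,t^bz),\qquad(a,b)\in\ZZ^2.
$$

\emph{There is no fixed point.} Suppose that $X$ is an $H$-model. The function $t$ is invariant and nonconstant. So the components of its divisor of zeros on $X$ form a nonempty finite $H$-stable set. Let $v$ be the valuation of one of them. Since $v(t)>0$, the numbers $v(t^ay)=a\,v(t)+v(y)$, $a\in\ZZ$, are distinct. So $v$ has an infinite orbit, which is a contradiction. Hence there is no $H$-model, and $CW^H=\emptyset$.

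\emph{The orbit.} Write the lattice of one-parameter subgroups as $\ZZ\oplus\ZZ^2$, and call the first coordinate the height. Let $u_1,u_2,u_3\in0\oplus\ZZ^2$ be the primitive generators of the fan of $\PP^2$. For $w,e\in\ZZ^2$, let $M(w,e)\to\PP^1$ be the toric $\PP^2$-bundle with rays generated by
$$
u_1,\ u_2,\ u_3,\ (1,w),\ (-1,e).
$$
It is a Mori model of $\PP^3$. For $m\in\ZZ^2$, the map $h_m$ sends $M(w,e)$ to $M(w+m,e-m)$.

We claim that $M(w,e)$ and $M(w',e)$ are joined by a Sarkisov link whenever $w-w'$ is primitive. Consider the polytope
$$
\Delta=\conv\bigl(u_1,u_2,u_3,(1,w),(1,w')\bigr).
$$
Its lattice points have height $0$ or $1$. Those of height $0$ are $0,u_1,u_2,u_3$. Those of height $1$ are $(1,w)$ and $(1,w')$, since $w-w'$ is primitive. The origin lies in the relative interior of the facet of height $0$. The cones over the other proper faces form a fan. Its support is the upper half-space, and it restricts to the fan of $\PP^2$ in height $0$. Complete it by the cones of $M(w,e)$ in the lower half-space. This defines a toric contraction $X\to\PP^1$.

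By convexity of $\Delta$, the divisor $-K_X$ is $\QQ$-Cartier and relatively ample over $\PP^1\setminus\{\infty\}$. Over $\PP^1\setminus\{0\}$, the variety $X$ is a $\PP^2$-bundle. The list of lattice points shows that $X$ is terminal. The fan has six rays, so $\Cl(X/\PP^1)$ has rank $6-3-1=2$. Thus $X/\PP^1$ is a central model of rank $2$. It lies over $M(w,e)$ and $M(w',e)$, because their rays are among its rays. This proves the claim. By symmetry, $M(w,e)$ and $M(w,e')$ are joined by a link whenever $e-e'$ is primitive.

Every vector $(a,b)=(a-1,1)+(1,b-1)$ is a sum of two primitive vectors. So any two of the models $M(w,e)$ are joined by at most four links. In particular, this holds for the $H$-orbit of $M(0,0)$.

Finally, a group of isometries of a complete CAT(0) space with a bounded orbit has a fixed point \cite[Corollary II.2.8]{BH}. This gives the last statement.
\end{proof}

\appendix

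\section{List of results in topology}

For a poset $P$, we write $|P|$ for the realization of the simplicial complex of finite chains in $P$. The set $P$ itself carries the topology whose open sets are the subsets closed under passing to smaller elements.

\begin{theorem}[{\cite[Theorem 2]{McC}}]\label{mccord}
The map $\mu\colon|P|\to P$ which sends the open simplex of a chain to the least element of that chain is continuous and is a weak homotopy equivalence. In particular, it induces a bijection on homotopy classes of maps from any CW complex.
\end{theorem}

\begin{lemma}\label{comparable}
Let $S$ be a topological space. Two continuous maps $f,g\colon S\to P$ with $f\preceq g$ pointwise are homotopic. Two order-preserving maps $f,g\colon P'\to P$ with $f\preceq g$ induce homotopic maps $|P'|\to|P|$.
\end{lemma}

\begin{proof}
For the first statement, use $f$ on $S\times[0,1)$ and $g$ on $S\times\{1\}$. The preimage of an open set $O$ is $\bigl(f^{-1}(O)\times[0,1)\bigr)\cup\bigl(g^{-1}(O)\times[0,1]\bigr)$, which is open. The second statement is \cite[1.3]{Qui}.
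\end{proof}

\begin{theorem}[{\cite[Proposition 1.6]{Qui}}]\label{quillen}
Let $b\colon P\to P'$ be an order-preserving map. If $|b^{-1}(P'_{\preceq z})|$ is nonempty and contractible for all $z\in P'$, then $|P|\to|P'|$ is a homotopy equivalence.
\end{theorem}

\begin{lemma}[{cf.\ \cite[Section 3]{Bjo}}]\label{posets}
\begin{enumerate}[label=(\arabic*)]
\item A regular CW complex is homeomorphic to the realization of its poset of closed cells.
\item Suppose that for each $x\in P$ the poset $P_{\prec x}$ is finite and $|P_{\prec x}|\cong S^{d(x)-1}$. Then $|P|$ is a regular CW complex whose closed cells are the cones $|P_{\preceq x}|$, of dimension $d(x)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Section 1.2]{Luc}}]\label{luck}
Let $\mathcal F$ be a family of subgroups of a discrete group $G$, closed under conjugation and under passing to subgroups. A $G$-CW complex is a classifying space for $\mathcal F$ if and only if the fixed set of a subgroup $H$ is contractible for $H\in\mathcal F$ and empty for $H\notin\mathcal F$. Any two such complexes are $G$-homotopy equivalent.
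\end{theorem}

\end{document}
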